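\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Op}{\Omega_{\#}}
\newcommand{\Gp}{\Gamma_{\#}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cell polarisation model: systematic blow-up\\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study, in any dimension, the drift-diffusion model of cell polarisation in
which the drift is the gradient of a harmonic potential generated by the trace of
the density on the membrane. We prove that every solution of large mass blows up
in finite time, with no assumption of symmetry, monotonicity or concentration.
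This holds in the half-space for periodic data, where the threshold mass per unit
area depends only on the dimension. It also holds in a planar cell of any shape
and in a spherical cell, both with a nucleus. For the model with attachment to
the membrane, the same method shows that the time-averaged mass of the cytoplasm
is asymptotically bounded independently of the total mass. The proof combines an
alternative along the trajectories of the drift with a covering argument. For the
transversal drift we remove the monotonicity assumption from the known blow-up
criterion.
\end{abstract}

\section{Introduction}

This paper deals with the following non-linear and non-local system in a domain
$\Omega\subset\R^d$, $d\ge2$, with outer normal $\nu$:
\begin{equation}\label{main}
\left\{
\begin{aligned}
\partial_t n&=\Delta n-\nabla\cdot(nu) &&\text{in }\Omega,\\
\partial_\nu n-n\,u\cdot\nu&=0 &&\text{on }\partial\Omega,\\
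n(0,\cdot)&=n^0\ge0 .
\end{aligned}
\right.
\end{equation}
The drift is generated by the trace $\mu=n|_\Gamma$ on a part $\Gamma$ of the
boundary:
\begin{equation}\label{pot}
u=\nabla c,\qquad \Delta c=0\ \text{ in }\Omega,\qquad
\partial_\nu c=\mu\ \text{ on }\Gamma .
\end{equation}
The total mass $M=\int n$ does not depend on time.

The model is due to Hawkins, B\'enichou, Piel and Voituriez \cite{HBPV}, and it
was analysed by Calvez, Hawkins, Meunier and Voituriez \cite{CHMV}. Here $\Omega$
is the cytoplasm, $\Gamma$ is the membrane and $n$ is the density of a polarity
marker. Markers on the membrane organise the cytoskeleton, which brings more
markers to the membrane. The field \eqref{pot} describes actin filaments and is
called the \emph{potential case}. In the half-space
$\{x=(y,z):\,y\in\R^{d-1},\,z>0\}$, microtubules are described by the
\emph{transversal case} $u=-\mu(t,y)e_z$. The potential case is the one that is
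expected to break the symmetry of the cell.

The two drifts coincide on the half-line, where the threshold is known. Solutions
are global if $M\le1$ \cite{CHMV}. Lepoutre, Meunier and Muller \cite{LMM} proved
that all of them blow up if $M>1$, by means of a comparison principle for the
integrated density. In higher dimension, data that are small in $L^d$ give global
solutions \cite{CHMV}, and the available blow-up result is conditional.

\begin{theorem}[\cite{CHMV}]\label{th:old}
Let $n$ be a strong solution in the half-space such that $\partial_zn\le0$ at all
times. In the potential case, assume also that the symmetric part of
$x\otimes\partial_z\nabla_y\log n$ is non-negative at all times. If
$\int|x|^2n^0\le C_dM^{\frac{d+1}{d-1}}$, then the maximal time of existence is
finite.
\end{theorem}

Blow-up for large data without monotonicity is the second open question of
\cite{CHMV}. Later works contain simulations \cite{CMMV}, global existence for a
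bulk/surface version \cite{AR}, and blow-up for a related model whose drift is
constant in space \cite{MS}. To our knowledge, the only unconditional blow-up
results in the potential case concern solutions of one space variable. No
comparison principle or free energy is known for this system. The virial argument
of the Keller-Segel theory does not close either, because the trace attracts the
bulk and the bulk does not attract the trace.

We consider two geometries.
\begin{itemize}
\item[(H)] $\Omega$ is the half-space and $\Gamma=\partial\Omega$. The functions
$n$ and $c$ are periodic in $y$ with respect to some lattice, and $\nabla c$ is
bounded. We write $\Op$ and $\Gp$ for one period of $\Omega$ and of $\Gamma$, and
$M=\int_{\Op}n$.
\item[(C)] $\Omega$ is a cell with a nucleus. It is either a smooth bounded doubly
connected domain of $\R^2$, or the region between two concentric spheres of
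$\R^d$. Its outer boundary is $\Gamma$, its inner boundary is $\Gamma_0$, and we
complete \eqref{pot} by $c=0$ on $\Gamma_0$. We set $\Op=\Omega$ and
$\Gp=\Gamma$.
\end{itemize}
Our main result is that, in both geometries, the mass alone forces blow-up.

\begin{theorem}[Half-space]\label{th:H}
There is a constant $K_d$, depending only on $d$, such that every solution of
\eqref{main}--\eqref{pot} on $[0,T^*)$ in case (H) satisfies
\[
\int_{\Op\cap\{z<\sqrt{T^*}\}}n^0\,dx\le K_d\,|\Gp| .
\]
In particular, every solution with $M>K_d|\Gp|$ blows up in finite time.
\end{theorem}

The inequality is invariant under the scaling
$n\mapsto\rho\,n(\rho^2t,\rho x)$ of the system. It also bounds the blow-up time:
$T^*<\ell^2$ as soon as the initial mass below the height $\ell$ exceeds
$K_d|\Gp|$.

\begin{theorem}[Cell with a nucleus]\label{th:C}
In case (C) there are $M^*$ and $T_0$, depending only on $\Omega$, such that
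every solution of \eqref{main}--\eqref{pot} with $M\ge M^*$ blows up at a time
$T^*\le T_0$.
\end{theorem}

This differs from the Keller-Segel system with Neumann conditions in a bounded
domain, where constants are global solutions of any mass.

In a more realistic model, $\mu$ is a separate density of markers attached to the
membrane. The drift is still given by \eqref{pot}, and the boundary condition on
$\Gamma$ is replaced by
\begin{equation}\label{exch}
\partial_\nu n-n\,u\cdot\nu=\mu-n,\qquad
\partial_t\mu=\gamma\Delta_\Gamma\mu+n-\mu ,\qquad \gamma\ge0 .
\end{equation}
The conserved mass is now $M=\int_\Omega n+\int_\Gamma\mu$. On the half-line, the
mass of the cytoplasm tends to $1$ whenever $M>1$ \cite{CHMV}. We show that
saturation persists in higher dimension.

\begin{theorem}[Saturation of the cytoplasm]\label{th:E}
In case (C) there is a constant $K$, depending only on $\Omega$, such that every
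solution of the model with exchange \eqref{exch} satisfies
\[
\frac1T\int_0^T\!\!\int_\Omega n\,dx\,dt\le K\Big(1+\frac MT\Big)
\qquad\text{for all }0<T<T^* .
\]
\end{theorem}

Hence, along a global solution and on time average, all the mass except at most
$K$ lies on the membrane. Finally, the transversal case can be treated with no
periodicity assumption.

\begin{theorem}[Transversal case]\label{th:T}
Let $n$ be a solution of \eqref{main} on $[0,T^*)$ in the half-space, with
$u=-\mu e_z$. There is a constant $K_d'$, depending only on $d$, such that
\[
\int_{\Omega\cap B(x_0,\sqrt T)}n^0\,dx\le K_d'\,T^{\frac{d-1}2}
\qquad\text{for all }x_0\in\Gamma,\ 0<T<T^*.
\]
In particular Theorem \ref{th:old} holds in the transversal case without its
monotonicity assumption. If $n$ is periodic and $M>|\Gp|$, then $T^*<\infty$, and
this threshold is optimal.
\end{theorem}

Theorems \ref{th:H}--\ref{th:E} follow from one estimate for the linear equation
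with a prescribed $\mu$. Call a point at distance $z$ from the membrane
\emph{fast} if the drift produces a deformation of order one around it in a time
much shorter than $z^2$, and \emph{slow} otherwise. The second moment in $z$
shows that fast points carry a small fraction of the mass. From a slow point,
diffusion has time to reach the membrane, so the density is bounded by the trace
nearby. That trace cannot be large, since the point is slow. A covering argument
then bounds the mass of all slow points, at all scales together, by a multiple of
the area of the membrane.

The local tools are classical. They are Nash's inequality \cite{Nash}, the
logarithmic estimate of Moser and Kruzhkov \cite{Moser,Kruzhkov}, and recentring
along the flow as in \cite{CV}. The comparison of the integrated density with a
heat equation is taken from \cite{LMM}.

Three questions remain open in the potential case. We do not know whether $K_d$
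can be taken equal to $1$, see Remark \ref{rem:sharp}. We do not treat data of
finite mass in the whole half-space, for which a control of the spreading along
the membrane is missing. We do not treat bounded domains other than those of
(C), for which Lemma \ref{lem:weight} is not available.

Section \ref{sec:facts} collects the properties of the drift, and Section
\ref{sec:linear} contains the linear estimate. Blow-up is proved in Section
\ref{sec:BU}. The last two sections deal with the model with exchange and with
the transversal case.

\section{Some facts about the harmonic drift}\label{sec:facts}

\begin{definition}
A solution on $[0,T^*)$ is a non-negative function which, for all
$0<t_0<T<T^*$, is bounded and continuous on $[0,T]\times\overline\Omega$, is
smooth with bounded derivatives on $[t_0,T]\times\overline\Omega$, and satisfies
the equations for $t>0$. In the model with exchange the same is required of
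$\mu$ on $\Gamma$.
\end{definition}

In the proofs we assume that solutions are smooth up to $t=0$. The general case
follows by starting at $t_0$ and letting $t_0\to0$.

\begin{remark}
Our results are a priori bounds, and they do not use the local theory, which is
standard. For \eqref{main}--\eqref{pot} one writes Duhamel's formula with the
Neumann heat kernel. Since
$|u|\le C\|\mu\|_\infty(1+\operatorname{dist}(x,\Gamma)^{-1/2})$, the bilinear
term has a kernel of size $(t-s)^{-3/4}$ in the uniform norm. A contraction then
gives a solution on a time interval that depends only on $\|n^0\|_\infty$, and
Schauder estimates give its smoothness. A finite maximal time therefore means
that $\|n(t)\|_\infty\to\infty$.
\end{remark}

From now on $z(x)=\operatorname{dist}(x,\Gamma)$. Positive constants $C$ (large)
and $\kappa$ (small) depend only on $d$ in case (H), and only on $\Omega$ in case
(C). Any further dependence is indicated by a subscript.

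In case (H) we set $\ell_0=\infty$. In case (C) we fix $\ell_0\le1$ so small that
the following holds whenever $r=z(x)\le6\ell_0$. The ball $B(x,10r)$ lies in a
tubular neighbourhood of $\Gamma$ and does not meet $\Gamma_0$. The set
$\Omega\cap B(x,10r)$ is star-shaped with respect to every point of $B(x,r/2)$.
Finally,
\begin{equation}\label{area}
|\Gamma\cap B(x,2r)|\ge\kappa r^{d-1}.
\end{equation}
The last two properties also hold in case (H). For $2r\le R\le10r$, the
Poincar\'e and trace inequalities thus hold in $\Omega\cap B(x,R)$ with uniform
constants after rescaling. Consequently, if $g$ vanishes on a subset of
$\Omega\cap B(x,R)$ of measure $\eta r^d$, then
\begin{equation}\label{trace}
\int_{\Gamma\cap B(x,R)}g^2\le\frac{Cr}\eta\int_{\Omega\cap B(x,R)}|\nabla g|^2 .
\end{equation}

For a bounded function $\sigma\ge0$ on $\Gamma$ we define
\[
\lambda[\sigma](x)=\int_\Gamma\frac{\sigma(y)}{|x-y|^d}\,dy ,
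\]
where the integral is over the whole hyperplane in case (H). Note that
\begin{equation}\label{harnack}
2^{-d}\lambda[\sigma](x)\le\lambda[\sigma](x')\le2^d\lambda[\sigma](x)
\qquad\text{if }|x'-x|\le z(x)/2 .
\end{equation}
In the rest of this section $\mu\ge0$ is an arbitrary smooth function, periodic
in case (H), $u$ is given by \eqref{pot}, and $\lambda=\lambda[\mu]$. In case (H)
the Poisson formula reads
\begin{equation}\label{poisson}
u\cdot e_z=-\omega_d\,z\lambda,\qquad\omega_d=2/|\mathbb S^{d-1}| .
\end{equation}
The first lemma says that $\lambda$ controls the rate of deformation of the flow.

\begin{lemma}\label{lem:drift}
There is a constant $C_1$ such that, if $r=z(x)\le4\ell_0$,
\begin{gather}
|u(x)\cdot\nabla z(x)|\le C_1r\lambda(x),\qquad
|u(x+\xi)-u(x)|\le C_1\lambda(x)|\xi|\quad\text{for }|\xi|\le r/2,\label{lip}\\
\int_{\Omega\cap B(x,10r)}\Big(|u(x')-u(x)|+z(x')\lambda(x')\Big)dx'
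\le C_1r^{d+1}\lambda(x).\label{osc}
\end{gather}
\end{lemma}

\begin{proof}
In both cases
$u(x')-u(x)=\int_\Gamma(\bk(x',y)-\bk(x,y))\mu(y)\,dy$, with
\[
|\bk(x,y)|\le C|x-y|^{1-d},\qquad|\nabla_x\bk(x,y)|\le C|x-y|^{-d}.
\]
In case (H), $\bk=-\omega_d(x-y)/|x-y|^d$. In case (C), $u=\int_\Gamma\bk\mu$ and
$\bk$ is the gradient of the Green function of the boundary value problem for
$c$. The two bounds are then classical \cite{Krasovskii}. (After a conformal
change of variables if $d=2$, this Green function differs from the Neumann
function of a ball by a smooth function.) The second inequality in \eqref{lip}
follows from the bound on $\nabla_x\bk$ and \eqref{harnack}.

The first inequality is \eqref{poisson} in case (H). In case (C) it suffices to
check that $|\bk(x,y)\cdot\nabla z(x)|\le Cr|x-y|^{-d}$. If $|x-y|\le2r$, this
follows from the bound on $\bk$. Otherwise, let $x^*$ be the projection of $x$ on
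$\Gamma$. The Neumann condition gives $\bk(x^*,y)\cdot\nabla z(x)=0$, and we
integrate $\nabla_x\bk$ on the segment from $x^*$ to $x$.

For \eqref{osc} we show that, for each $y\in\Gamma$,
\[
\int_{\Omega\cap B(x,10r)}\Big(|\bk(x',y)-\bk(x,y)|+\frac{z(x')}{|x'-y|^d}\Big)dx'
\le\frac{Cr^{d+1}}{|x-y|^d}.
\]
If $|x-y|\le20r$, the integrand is at most $C|x'-y|^{1-d}+Cr^{1-d}$, so the
integral is at most $Cr$. If $|x-y|>20r$, the integrand is at most
$Cr|x-y|^{-d}$, by the mean value theorem on the segment from $x$ to $x'$.
\end{proof}

The next bound depends neither on $\mu$ nor on the number of scales involved.

\begin{lemma}[Packing]\label{lem:pack}
For all $A>0$ and all finite $\ell\le\ell_0$,
\[
\int_{\Op\cap\{z<4\ell\}}z\lambda\,\one_{\{z^2\lambda\le A\}}\,dx\le CA|\Gp| .
\]
\end{lemma}

\begin{proof}
Let $E=\{z<4\ell,\ z^2\lambda\le A\}$ and consider first case (C). By Vitali's
covering lemma there are points $x_i\in E$, with $r_i=z(x_i)$, such that the
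balls $B(x_i,2r_i)$ are disjoint and the balls $B(x_i,10r_i)$ cover $E$. By
\eqref{osc} and \eqref{area},
\[
\int_Ez\lambda\le C_1\sum_ir_i^{d+1}\lambda(x_i)\le C_1A\sum_ir_i^{d-1}
\le CA\sum_i|\Gamma\cap B(x_i,2r_i)|\le CA|\Gamma| .
\]
In case (H) we apply this argument to $E\cap\{|y|<R\}$. The disjoint balls lie in
$\{|y|<R+8\ell\}$. We divide by the volume of $\{|y|<R\}$ in $\R^{d-1}$ and let
$R\to\infty$.
\end{proof}

By \eqref{poisson}, the function $z^2$ decreases along the flow in case (H),
whatever $\mu$ is. Here is the substitute for it in case (C).

\begin{lemma}\label{lem:weight}
In case (C) there is a smooth function $\phi\ge0$ on $\overline\Omega$,
independent of $\mu$, such that $\phi=\partial_\nu\phi=0$ on $\Gamma$,
$\partial_\nu\phi\ge0$ on $\Gamma_0$, and
\[
\Delta\phi\le-1+C\one_{\{z<\ell_0\}},\qquad
u\cdot\nabla\phi\le-\kappa z^2\lambda\,\one_{\{z<6\ell_0\}} .
\]
\end{lemma}

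\begin{proof}
Let $w$ be harmonic, with $w=0$ on $\Gamma$ and $w=1$ on $\Gamma_0$. Its gradient
does not vanish on $\overline\Omega$. This is explicit for a shell, and in the
plane it follows from the conformal map onto an annulus. Moreover $w\ge\kappa z$.

There is a smooth function $b>0$, independent of $\mu$, such that
$q=-b\,\nabla c\cdot\nabla w$ is harmonic. For a shell centred at the origin we
take $q=x\cdot\nabla c$. In the plane we take $b=|\nabla w|^{-2}$, so that $-q$
is the real part of the holomorphic function
$(\partial_1c-i\partial_2c)/(\partial_1w-i\partial_2w)$.

On $\Gamma$ we have $q=b|\nabla w|\mu$. Since $c\ge0$ and $c=0$ on $\Gamma_0$, we
have $q\ge0$ on $\Gamma_0$. The Poisson kernel of a smooth bounded domain is
comparable to $\operatorname{dist}(x,\partial\Omega)|x-y|^{-d}$ \cite{Krantz}.
Hence $q\ge0$ in $\Omega$, and $q\ge\kappa z\lambda$ where $z<6\ell_0$.

Let $w_0>0$ be the minimum of $w$ on $\{z\ge\ell_0\}$. Set $\phi=F(w)$, with
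$F(0)=0$ and $F'(s)=Cse^{-2s/w_0}$. Then $F''<0$ on $[w_0,1]$,
$\Delta\phi=F''(w)|\nabla w|^2$ and $u\cdot\nabla\phi=-F'(w)q/b$. All the claims
follow if the constant in $F'$ is large enough.
\end{proof}

\section{Fast and slow points for the linear equation}\label{sec:linear}

In this section $\mu$ is prescribed and is not related to the density. We fix a
finite $\ell\le\ell_0$, a time $T\ge\ell^2$ and a smooth function $\mu\ge0$ on
$[0,T]\times\Gamma$. The drift $u$ is given by \eqref{pot}, so that
$\nabla\cdot u=0$ in $\Omega$ and $u\cdot\nu\ge0$ on $\Gamma$. Let $p\ge0$ be
smooth on $[0,T]\times\overline\Omega$ and satisfy
\begin{equation}\label{lin}
\partial_tp=\Delta p-u\cdot\nabla p\ \text{ in }\Omega,\qquad
\partial_\nu p\ge-p/\ell\ \text{ on }\Gamma .
\end{equation}
In case (H), $\mu$ and $p$ are periodic. We write $\lambda=\lambda[\mu]$ and
$\lambda_p=\lambda[p|_\Gamma]$.

\begin{proposition}\label{prop:main}
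For every $\eps>0$ there are constants $A=A_\eps$ and $C_\eps$, independent of
$\ell,T,\mu$ and $p$, such that
\begin{multline*}
\int_0^{T-\ell^2}\!\!\int_{\Op\cap\{z<\ell\}}p
\le\eps\int_0^T\!\!\int_{\Op\cap\{z<6\ell\}}z^2\lambda\,p\\
+C_\eps\int_0^T\!\!\int_{\Op\cap\{z<4\ell\}}z\lambda_p\,\one_{\{z^2\lambda\le A\}} .
\end{multline*}
\end{proposition}

\subsection{Following a trajectory}

Let $0<\delta\le1/4$, to be chosen at the end. Take $t\in[0,T-\ell^2]$ and
$x\in\Omega$ with $r=z(x)<2\ell$. Define
\[
\frac{d}{ds}X_s=u(s,X_s),\quad X_t=x,\qquad
\Lambda(s)=C_1\int_t^s\lambda(\tau,X_\tau)\,d\tau .
\]
Let $\theta=\theta(t,x)$ be the largest time $s\le t+\delta r^2$ such that
$\Lambda(s)\le\log2$. By \eqref{lip} we have
$|\frac d{ds}\log z(X_s)|\le\Lambda'(s)$. Hence the trajectory is well defined up
to $\theta\le T$, and
\begin{equation}\label{height}
r/2\le z(X_s)\le2r\qquad\text{for }t\le s\le\theta .
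\end{equation}
We say that $(t,x)$ is \emph{slow} if $\theta=t+\delta r^2$, and \emph{fast}
otherwise. At a fast point $\Lambda(\theta)=\log2$. We set
\[
a=a(t,x)=\int_{B(x,r/16)}p(t,x')\,dx' .
\]
The next lemma says that a fixed part of this mass follows the trajectory, and
that it spreads.

\begin{lemma}\label{lem:follow}
There is $\kappa_1>0$, independent of $\delta$, with the following property. Let
$k=\kappa_1a/(2|B(0,r/4)|)$. For $t<s\le\theta$,
\[
\int_{B(X_s,r/4)}p(s)\ge\kappa_1a,\qquad
\big|\{p(s)\ge k\}\cap B(X_s,r/4)\big|\ge\kappa\,(s-t)^{d/2}.
\]
\end{lemma}

\begin{proof}
If $a=0$ the claims are clear, so let $a>0$. In the ball $B=B(0,r/4)$ the field
$v(s,\xi)=u(s,X_s+\xi)-u(s,X_s)$ is divergence free. By \eqref{lip} and
\eqref{height} it satisfies $|v|\le\Lambda'(s)|\xi|$. Let $f$ solve
\[
\partial_sf=\Delta f-v\cdot\nabla f\ \text{ in }B,\qquad
f=0\ \text{ on }\partial B,\qquad
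f(t,\xi)=p(t,x+\xi)\one_{\{|\xi|<r/16\}} .
\]
By the maximum principle, $0\le f(s,\xi)\le p(s,X_s+\xi)$. Also
$\int f(s)\le a$.

Let $R(s)=\frac r8e^{\Lambda(s)}\le\frac r4$, $h=1-|\xi|^2/R^2$ and
$\psi=(h_+)^2$. On the set $\{h>0\}$,
\[
\partial_s\psi+v\cdot\nabla\psi=\frac{4h}{R^2}\big(\Lambda'|\xi|^2-v\cdot\xi\big)\ge0,
\qquad
\Delta\psi=\frac{8-(8+4d)h}{R^2}\ge-\frac{C}{r^2}\psi .
\]
Since $\psi$ is $C^{1,1}$, we get
$\frac d{ds}\int f\psi\ge-Cr^{-2}\int f\psi$. Initially
$\int f\psi\ge9a/16$, and $s-t\le r^2$. Therefore $\int f(s)\ge\kappa_1a$, which
proves the first claim.

The drift does not contribute to the energy identity, and Nash's inequality
gives
\[
\frac d{ds}\|f\|_2^2=-2\|\nabla f\|_2^2\le-\kappa\,a^{-4/d}\|f\|_2^{2+4/d}.
\]
Hence $\|f(s)\|_2^2\le Ca^2(s-t)^{-d/2}$. By the choice of $k$ we have
$\int_{\{f\ge k\}}f\ge\kappa_1a/2$. The Cauchy-Schwarz inequality then yields
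$|\{f(s)\ge k\}|\ge\kappa(s-t)^{d/2}$.
\end{proof}

\begin{lemma}[Fast points]\label{lem:fast}
If $(t,x)$ is fast, then
\[
\frac a{r^d}\le C\int_t^\theta F_1(s,X_s)\,ds,\qquad
F_1(s,X)=\frac1{z(X)^d}\int_{B(X,z(X)/2)}(\lambda p)(s,x')\,dx' ,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proof}
By \eqref{harnack}, \eqref{height} and Lemma \ref{lem:follow}, we have
$F_1(s,X_s)\ge\kappa\,ar^{-d}\lambda(s,X_s)$. We integrate in $s$ and use
$\Lambda(\theta)=\log2$.
\end{proof}

\subsection{From a slow point to the membrane}

The drift is not under pointwise control near $\Gamma$. The following argument
needs only the integral bound \eqref{osc}.

\begin{lemma}[Slow points]\label{lem:slow}
Let $A=32/(C_1\delta)$. If $(t,x)$ is slow, then
\[
\frac a{r^d}\le C_\delta\int_t^\theta F_2(s,X_s)\,ds,\qquad
F_2=\frac{\lambda_p}{z}\,\one_{\{z^2\lambda\le A\}} .
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $k$ be as in Lemma \ref{lem:follow}, let $L\ge4$, and
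set
\[
g=G(p),\qquad G(p)=\log\frac{p+k}{p+e^{-L}k}.
\]
The function $G$ is decreasing, and
\[
0<G\le L,\quad G(k)\le\log2,\quad G(e^{-L/2}k)=\tfrac L2,\quad
G''\ge(G')^2,\quad p|G'(p)|\le1 .
\]
It follows from \eqref{lin} that
\[
\partial_sg+u\cdot\nabla g-\Delta g\le-|\nabla g|^2\ \text{ in }\Omega,\qquad
\partial_\nu g\le\frac1\ell\le\frac2r\ \text{ on }\Gamma .
\]

Let $\chi(s,x')=\chi_0((x'-X_s)/r)$, where $0\le\chi_0\le1$ is smooth, equals $1$
on $B(0,4)$ and is supported in $B(0,5)$. We multiply by $\chi^2$ and integrate
by parts in $\Omega$. The transport produces the boundary term
$-\int_\Gamma\chi^2g\,u\cdot\nu$, which is non-positive. Using Young's inequality
we obtain
\[
\frac d{ds}\int\chi^2g+\frac12\int\chi^2|\nabla g|^2
\le2\int|\nabla\chi|^2+\frac2r\int_\Gamma\chi^2
+L\int|u-u(s,X_s)|\,|\nabla\chi^2| .
\]
By \eqref{height}, $\chi$ is supported in $B(X_s,10z(X_s))$. By \eqref{osc}, the
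right-hand side is therefore at most $Cr^{d-2}+CLr^d\Lambda'(s)$. Since
$0\le g\le L$, $\theta-t\le r^2$ and $\Lambda(\theta)\le\log2$, integration in
time gives
\begin{equation}\label{log}
\int_t^\theta\!\!\int_{\Omega\cap B(X_s,4r)}|\nabla g|^2\le CLr^d .
\end{equation}

Let $I=[t+\delta r^2/2,\theta]$, an interval of length $\delta r^2/2$, and let
$\Sigma_s=\Gamma\cap B(X_s,4r)$. For $s\in I$, Lemma \ref{lem:follow} shows that
$(g-\log2)_+$ vanishes on a subset of $B(X_s,r/4)$ of measure
$\kappa\delta^{d/2}r^d$. By \eqref{trace} and \eqref{log},
\[
\int_I\int_{\Sigma_s}(g-\log2)_+^2\le C\delta^{-d/2}Lr^{d+1}.
\]
Suppose that $g\ge L/2$ on half of $\Sigma_s$. Then, by \eqref{area}, the inner
integral is at least $\kappa L^2r^{d-1}$. The set of such times $s\in I$ thus has
measure at most $C\delta^{-d/2}r^2/L$. We fix $L=L_\delta$ so that this is at
most $\delta r^2/8$. At all other times of $I$ we have $p\ge e^{-L/2}k$ on half
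of $\Sigma_s$, and so
\begin{equation}\label{good1}
\lambda_p(s,X_s)\ge\kappa\,e^{-L/2}\,\frac kr .
\end{equation}

On the other hand $\Lambda(\theta)\le1$. Hence $\Lambda'(s)\le8/(\delta r^2)$
outside a set of times of measure at most $\delta r^2/8$. By \eqref{height} this
implies
\begin{equation}\label{good2}
z(X_s)^2\lambda(s,X_s)\le A .
\end{equation}
So \eqref{good1} and \eqref{good2} hold together on a subset of $I$ of measure at
least $\delta r^2/4$. On this subset
$F_2(s,X_s)\ge\kappa e^{-L/2}k/r^2$. This proves the lemma, since
$k\ge\kappa a/r^d$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

By Lemmas \ref{lem:fast} and \ref{lem:slow}, every point with
$0\le t\le T-\ell^2$ and $z(x)<2\ell$ satisfies
\begin{equation}\label{point}
\frac{a(t,x)}{z(x)^d}\le\int_t^{\theta(t,x)}F(s,X_s)\,ds,\qquad
F=CF_1+C_\delta F_2 .
\end{equation}
We integrate this inequality over $x\in\Op\cap\{z<2\ell\}$ and over $t$. In case
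(H) everything below is invariant under the lattice, so that Fubini's theorem and
the change of variables apply on one period.

If $z(x')<\ell$ and $|x-x'|<z(x')/17$, then $z(x)<2\ell$ and
$x'\in B(x,z(x)/16)$. The integral of the left-hand side of \eqref{point} is
therefore at least $\kappa\int_0^{T-\ell^2}\int_{\Op\cap\{z<\ell\}}p$.

For the right-hand side, fix $t<s$. On the set
$\{x:\ z(x)<2\ell,\ \theta(t,x)>s\}$ the map $x\mapsto X_s$ is one-to-one, and it
preserves volume because $\nabla\cdot u=0$. By \eqref{height}, its image is
contained in
\[
\{X:\ z(X)<4\ell,\ \ s-t\le4\delta\,z(X)^2\}.
\]
We change variables and then integrate in $t$. The integral of the right-hand
side of \eqref{point} is at most
\[
4\delta\int_0^T\!\!\int_{\Op\cap\{z<4\ell\}}z(X)^2F(s,X)\,dX\,ds .
\]
By Fubini's theorem,
$\int_{\Op\cap\{z<4\ell\}}z^2F_1\le C\int_{\Op\cap\{z<6\ell\}}z^2\lambda p$.
Moreover $z^2F_2=z\lambda_p\one_{\{z^2\lambda\le A\}}$. The coefficient of the
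first term is thus $C\delta$, with $C$ independent of $\delta$, and we choose
$\delta$ so that $C\delta\le\eps$. \qed

\section{Finite time blow up for large mass}\label{sec:BU}

We return to the non-linear problem, in which the trace of the density is $\mu$.
The last term of Proposition \ref{prop:main} is then controlled by the packing
lemma.

\subsection{The half-space: proof of Theorem \ref{th:H}}

It suffices to bound the initial mass below the height $\sqrt T$ for each
$T<T^*$. Scaling changes the lattice, but it changes neither the mass per unit
area nor our constants. We may therefore assume $T=2$, and we take $\ell=1$.

Let $0\le\zeta(z)\le1$ be smooth, equal to $1$ for $z\le\sqrt2$ and to $0$ for
$z\ge2$. Let $p$ solve the linear problem \eqref{main} with the drift $u$ of the
solution $n$ and with the initial datum $\zeta n^0$. This datum coincides with
$n^0$ near $\Gamma$, so $p$ is smooth. It has Gaussian decay in $z$ and a
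constant mass $m=\int_{\Op}p$. By the maximum principle $0\le p\le n$, hence
$\lambda_p\le\lambda$. Also $\partial_\nu p=\mu p\ge0$ on $\Gamma$.

By \eqref{poisson}, the second moment satisfies
\[
\frac d{dt}\int_{\Op}z^2p=2m-2\omega_d\int_{\Op}z^2\lambda p .
\]
Its initial value is at most $4m$, so that
\begin{equation}\label{budget}
\int_0^2\!\!\int_{\Op}z^2\lambda p\le\frac{4m}{\omega_d}.
\end{equation}

Next let $N(t,z)$ be the mass of $p$ in $\Op$ below the height $z$. Again by
\eqref{poisson},
\[
\partial_tN-\partial_{zz}N=\omega_d\int_{\Gp}z\lambda p\,dy\ge0,\qquad
N(t,0)=0,\qquad N(0,z)\ge m\one_{\{z\ge2\}} .
\]
As in \cite{LMM}, we compare $N$ with the solution of the heat equation on the
half-line with the Dirichlet condition. This gives
$\int_0^1N(t,1)\,dt\ge\kappa m$.

Proposition \ref{prop:main}, inequality \eqref{budget} and Lemma \ref{lem:pack}
now yield
\[
\kappa m\le\frac{4\eps}{\omega_d}\,m+CC_\eps A_\eps|\Gp| .
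\]
With $\eps=\kappa\omega_d/8$ we obtain $m\le K_d|\Gp|$, where $K_d$ depends only
on $d$. \qed

\begin{remark}\label{rem:sharp}
The stationary solutions $\alpha e^{-\alpha z}$ show that $K_d\ge1$. Among the
equilibria $n=e^c$, the value $1$ is maximal. Indeed, write
$c=-\bar\mu z+\tilde c$, where $\bar\mu$ is the mean of $\mu$ and $\tilde c$ is
bounded and harmonic. The function $z\mapsto\int_{\Gp}e^{\tilde c}dy$ is convex
and bounded, hence non-increasing. It equals $\bar\mu|\Gp|$ at $z=0$, and so
$M\le|\Gp|$. Below this value there are polarised equilibria. For $d=2$ the
classical solutions of the boundary Liouville equation,
\[
n=\frac{(1-\beta^2)e^{-z}}{|1-\beta e^{iy-z}|^2},\qquad0<\beta<1,
\]
have mass $(1-\beta^2)\beta^{-1}\operatorname{artanh}\beta$ per unit length,
which takes every value in $(0,1)$.
\end{remark}

\subsection{The cell with a nucleus: proof of Theorem \ref{th:C}}

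We first prove an inequality that covers both models.

\begin{lemma}\label{lem:cell}
In case (C), let $n$ solve \eqref{main}--\eqref{pot}, or the model with exchange
\eqref{exch}. Let $\lambda=\lambda[\mu]$ and $\lambda_n=\lambda[n|_\Gamma]$.
There is a constant $A$, depending only on $\Omega$, such that for $T<T^*$
\[
\int_0^T\!\!\int_\Omega n\le CM
+C\int_0^T\!\!\int_{\{z<4\ell_0\}}z\lambda_n\,\one_{\{z^2\lambda\le A\}} .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be given by Lemma \ref{lem:weight}. Since $\phi$ and
$\partial_\nu\phi$ vanish on $\Gamma$, in both models we have
\[
\frac d{dt}\int_\Omega\phi n
=\int_\Omega n(\Delta\phi+u\cdot\nabla\phi)-\int_{\Gamma_0}n\,\partial_\nu\phi .
\]
Therefore, for some constant $C_2$,
\begin{equation}\label{budgetC}
\int_0^T\!\!\int_\Omega n+\kappa\int_0^T\!\!\int_{\{z<6\ell_0\}}z^2\lambda n
\le CM+C_2\int_0^T\!\!\int_{\{z<\ell_0\}}n .
\end{equation}
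If $T\le\ell_0^2$ the lemma is trivial. Otherwise, the time interval
$(T-\ell_0^2,T)$ contributes at most $\ell_0^2M$ to the last integral. In both
models $\partial_\nu n\ge-n\ge-n/\ell_0$ on $\Gamma$. So Proposition
\ref{prop:main} bounds the rest of this integral, with $p=n$, $\ell=\ell_0$ and
$\eps=\kappa/C_2$. The term in $z^2\lambda n$ is absorbed by the left-hand side
of \eqref{budgetC}.
\end{proof}

For \eqref{main}--\eqref{pot} we have $\lambda_n=\lambda$ and
$\int_\Omega n=M$. Lemmas \ref{lem:cell} and \ref{lem:pack} give a constant
$C_3$ such that
\[
MT\le C_3(M+T)\qquad\text{for all }T<T^* .
\]
If $M\ge2C_3$, it follows that $T^*\le2C_3$. \qed

\section{Exchange with the membrane and saturation}

We now prove Theorem \ref{th:E}. The trace of $n$ is no longer equal to $\mu$,
but the difference contributes only a time derivative and a term of good sign.

In case (C) the membrane, with its geodesic distance $d_\Gamma$, is isometric to
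a circle or to a round sphere. In $\{z<4\ell_0\}$ we use the coordinates
$x=y-z\nu(y)$ with $y\in\Gamma$, and we define
\[
\widetilde\lambda[\sigma](y,z)
=\int_\Gamma\frac{\sigma(y')\,dy'}{(z^2+d_\Gamma(y,y')^2)^{d/2}} .
\]
For $\sigma\ge0$ this quantity is comparable to $\lambda[\sigma](x)$, and
$dy\,dz$ is comparable to $dx$. For each $z$ the operator $\widetilde\lambda$
commutes with the isometries of $\Gamma$, hence with $\Delta_\Gamma$. Writing
$H=\widetilde\lambda[\mu]$, we deduce from \eqref{exch} that
\[
\widetilde\lambda[n|_\Gamma]=\partial_tH+H-\gamma\Delta_\Gamma H .
\]

Let $0\le\Theta\le1$ be a smooth non-increasing function on $[0,\infty)$. We
choose it equal to $1$ on $[0,CA]$ and to $0$ on $[2CA,\infty)$, with $C$ so
large that $\one_{\{z^2\lambda\le A\}}\le\Theta(z^2H)$. The last integral in
Lemma \ref{lem:cell} is then at most a constant times
\[
\int_0^T\!\!\int_0^{4\ell_0}\!\!\int_\Gamma
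z\,\Theta(z^2H)\big(\partial_tH+H-\gamma\Delta_\Gamma H\big)\,dy\,dz\,dt .
\]
We estimate the three terms separately.

Let $\Theta_1(s)=\int_0^s\Theta$, so that $0\le\Theta_1(s)\le s$. The first
integrand is $z^{-1}\partial_t[\Theta_1(z^2H)]$. Its integral is at most
\[
\int_0^{4\ell_0}\!\!\int_\Gamma zH(T)\,dy\,dz\le C\int_\Gamma\mu(T)\le CM .
\]
The second term is at most $CT$, by Lemma \ref{lem:pack}. The third one is
non-positive, because
\[
-\int_\Gamma\Theta(z^2H)\Delta_\Gamma H\,dy
=z^2\int_\Gamma\Theta'(z^2H)|\nabla_\Gamma H|^2\,dy\le0 .
\]
Lemma \ref{lem:cell} now gives $\int_0^T\int_\Omega n\le K(M+T)$, with $K$
independent of $\gamma$. \qed

\section{The transversal case and the critical mass}

In this section $u=-\mu(t,y)e_z$. The drift does not move mass along the
membrane, and the one-dimensional argument of \cite{LMM} can be localised.

\begin{proof}[Proof of Theorem \ref{th:T}]
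Let $0\le\zeta\le1$ be a smooth cut-off function which vanishes for large $z$ and
does not depend on $z$ near $\Gamma$. Let $p$ solve the linear problem
\eqref{main} with the drift $u$ and the initial datum $p^0=\zeta n^0$. Then
$0\le p\le n$. We set
\[
N=\int_0^zp\,dz',\qquad\sigma=\int_0^\infty p\,dz,\qquad J=\int_0^\infty zp\,dz .
\]
Integration in $z$ gives
\begin{gather}
\partial_tN-\Delta N=\mu\,\partial_zN\ge0,\qquad
\partial_t\sigma=\Delta_y\sigma,\nonumber\\
\partial_tJ-\Delta_yJ=p|_\Gamma-\mu\sigma\le\mu(1-\sigma).\label{J}
\end{gather}
Since $N=0$ on $\Gamma$, the function $N$ lies above the solution of the
Dirichlet heat equation with the same initial datum. Comparing the normal
derivatives, we find
\begin{equation}\label{mulow}
\mu(t,y)\ge p(t,y,0)\ge\frac2{(4\pi t)^{d/2}}
\int_\Omega e^{-|x'-(y,0)|^2/4t}p^0(x')\,dx' .
\end{equation}

For the first claim we may assume, by scaling and translation, that $T=1$ and
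$x_0=0$. We take $\zeta=1$ on $B(0,1)$, with support in $B(0,3)$, and we set
$m=\int p^0$. Since $\frac d{dt}\int z^2p\le2m$, the Cauchy-Schwarz inequality
gives $\int J\,dy\le Cm$ for $t\le1$. On $Q=(\frac12,1)\times\{|y|<1\}$ we have
$\sigma\ge\kappa m$ by the heat equation, and $\mu\ge\kappa m$ by \eqref{mulow}.
If $\kappa m\ge2$, then \eqref{J} gives
\[
\partial_tJ-\Delta_yJ\le-\tfrac12\kappa^2m^2\qquad\text{in }Q .
\]
Testing with a fixed non-negative function of $C_c^\infty(Q)$, we obtain
$m^2\le Cm$. In all cases $m\le K_d'$.

Now let $R^2=2M^{-1}\int|x|^2n^0$. By Chebyshev's inequality, $B(0,R)$ contains
at least half of the mass. If $T^*>R^2$, the first claim gives
$M\le2K_d'R^{d-1}$. This is false when $\int|x|^2n^0\le C_dM^{\frac{d+1}{d-1}}$
with $C_d$ small enough. In that case $T^*\le R^2$.

Finally, suppose that $n$ is periodic and global, with $M>|\Gp|$. We choose
$\zeta=\zeta(z)$ such that $m=\int_{\Op}p^0>|\Gp|$. Then $\sigma$ converges
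uniformly to $m/|\Gp|>1$. By \eqref{J} and \eqref{mulow}, there is $\eps>0$ such
that $\frac d{dt}\int_{\Gp}J\le-\eps t^{-1/2}$ for large $t$. This contradicts
$J\ge0$. The stationary solution $e^{-z}$ has $M=|\Gp|$, so the threshold is
optimal.
\end{proof}

\end{document}
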